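# Baire category and multiplier algebras of low rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Pedersen showed that stable rank one and real rank zero pass to the multiplier algebra of a $\sigma$-unital $C^*$-algebra from the multiplier algebras of an exhausting sequence of ideals, and they proved a companion result on equivalence of projections. We give a short proof of all three statements, in which the original recursive constructions are replaced by one application of the Baire category theorem. The same argument handles extensions, composition series and countable closed covers of the primitive ideal space. As an application we obtain direct proofs of their theorems on stable rank one for $CCR$ algebras and their multiplier algebras.

## 1. INTRODUCTION

The two lowest ranks in non-commutative dimension theory both assert that there are many invertible elements. A unital $C^*$-algebra $A$ has *stable rank one*, $\operatorname{tsr}(A)=1$, if its invertible elements are dense [**12**]. It has *real rank zero*, $\operatorname{RR}(A)=0$, if its self-adjoint invertible elements are dense in $A_{\rm sa}$ [**2**]. It is *extremally rich* if $A^{-1}\mathcal E(A)A^{-1}$, the set of quasi-invertible elements, is dense, where $\mathcal E(A)$ is the set of extreme points of the unit ball [**3**]. For non-unital $A$ these conditions refer to the unitization $\widetilde A$.

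Brown and Pedersen [**4**] studied how these properties behave under limit constructions. The hardest of their main results, [**4**, Theorem 3.13], concerns an increasing sequence $(I_n)$ of ideals with dense union in $A$. Here $M(A)$ is the inverse limit of the algebras $M(I_n)$, but the connecting maps need not be surjective, so invertible approximants cannot just be lifted from one level to the next. Their proof builds approximately compatible unitaries by three recursions, the first of which carries ten simultaneous conditions. It relies on Rørdam's theorem on unitary extensions of partial isometries [**13**] and on interpolation by projections.

It turns out that no compatibility has to be arranged. Let $g$ be a strictly positive element of $A$. The condition $\operatorname{dist}(g,xA)<\varepsilon$ on a multiplier $x$ is *open in norm*, and the hypothesis on a single ideal $I_n$ shows that it is also dense. By Baire's theorem, a generic $x$ has dense range on $A$, and so does $x^*$. Such an $x$ has a unitary polar decomposition, and is therefore a limit of invertibles.

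The last step is well known. It is the device behind the Mingo–Phillips proof of the stabilization theorem [**8**], cf. [**7**, Proposition 3.8]. Brown and Pedersen use it themselves in [**4**, Theorem 2.12(ii′)], where the connecting maps are surjective, and that proof is the closest precedent for ours. Our contribution is the category argument, which makes lifting unnecessary. The statement on projections can also be derived from the later theorem of Coward, Elliott and Ivanescu on Hilbert modules [**5**, Theorem 3], whose proof is again a recursive construction. We do not use that theorem. The subsequent work we know of, such as [**1**] and [**14**], quotes the results of [**4**] on multiplier algebras without reproving them.

Section 2 is a complete proof of [**4**, Theorem 3.13]. In Section 3 one further step gives a criterion that contains [**4**, 2.12(i′),(ii′), 4.8(i),(ii) and 4.9(i),(ii)]. Section 4 proves the $CCR$ theorems [**4**, 5.6, 5.7 and 5.9] and closes with remarks on the scope of the method. No result of [**4**] is used in any proof.

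## 2. DENSE RANGE AND LOW RANK

**2.1. Conventions.** Ideals are closed and two-sided. If $I$ is an ideal of $A$, the restriction map $\rho\colon M(A)\to M(I)$ is the identity on $I$, and $\rho(x)b=xb$ for $b$ in $I$. We write $\sim$ for Murray–von Neumann equivalence. The only fact about rank needed in this section is that stable rank one passes to hereditary $C^*$-subalgebras [**3**, §3], and it is needed only for part (i) of the theorem.

Let $X$ be a norm closed real subspace of $M(A)$. We call an element $a$ of $A$ *$X$-attainable* if for every $x$ in $X$ and every $\varepsilon>0$ there are $y$ in $X$ and $b$ in $A$ with
$$\|y-x\|<\varepsilon,\qquad \|a-yb\|<\varepsilon .$$
No bound on $b$ is required. The $X$-attainable elements clearly form a closed set.

**2.2. Lemma.** *Let $p,q$ be projections in $M(A)$, and let $x$ in $pM(A)q$ satisfy $\overline{xA}=pA$ and $\overline{x^*A}=qA$. Then $x=u|x|$ for some $u$ in $M(A)$ with $uu^*=p$ and $u^*u=q$. If $x$ is self-adjoint, then $u$ is self-adjoint and commutes with $|x|$.*

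*Proof.* For $t>0$ consider the contractions
$$u_t=x(|x|+t)^{-1}=(|x^*|+t)^{-1}x\in pM(A)q .$$
As $t\to0$ we have $u_t|x|\to x$, $u_tx^*\to|x^*|$ and $u_t^*x\to|x|$ in norm. Since $x^*A+(1-q)A$ and $xA+(1-p)A$ are dense in $A$, both $u_ta$ and $u_t^*a$ converge for every $a$ in $A$. So $u_t$ converges strictly to some $u$ in $pM(A)q$, with $u|x|=x$ and $u^*x=|x|$. Then $uu^*x=x$, so $uu^*$ is the identity on $pA$, whence $uu^*=p$. By symmetry $u^*u=q$. The last assertion holds for each $u_t$ and passes to the limit. $\square$

**2.3. Lemma.** *Let $A$ be $\sigma$-unital.*

(i) *Let $p,q$ be projections in $M(A)$. If every element of $pA$ is $pAq$-attainable and every element of $qA$ is $qAp$-attainable, then $p\sim q$.*

(ii) *If every element of $A$ is $M(A)$-attainable, then $\operatorname{tsr}(M(A))=1$.*

(iii) *If every element of $A$ is $M(A)_{\rm sa}$-attainable, then $\operatorname{RR}(M(A))=0$.*

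*Proof.* Let $X$ be $pAq$, $M(A)$ or $M(A)_{\rm sa}$, respectively, and put $p=q=1$ in the last two cases. Fix a strictly positive element $g$ of $A$. For $m$ in $\mathbb N$ the sets
$$\bigcup_{b\in A}\{x\in X: \|pg-xb\|<1/m\},\qquad \bigcup_{b\in A}\{x\in X: \|qg-x^*b\|<1/m\}$$
are open in $X$, and they are dense by hypothesis. By Baire's theorem the intersection of all of them is dense in the real Banach space $X$.

Let $x$ be in this intersection. The closed right ideal $\overline{xA}$ lies in $pA$ and contains $pg$, so it equals $pA$. Likewise $\overline{x^*A}=qA$. Thus $x=u|x|$ as in Lemma 2.2, which proves (i). In the other cases $u$ is unitary. Hence $u(|x|+\varepsilon1)$ is invertible and within $\varepsilon$ of $x$, and it is self-adjoint when $x$ is. $\square$

**2.4. Lemma.** *Let $I$ be an ideal of $A$, and let $x\in M(A)$, $z\in M(I)$ and $b\in I$. If $\|z-\rho(x)\|<\varepsilon$, there is $k$ in $I$ with*
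$$\|k\|<\varepsilon,\qquad \|zb-(x+k)b\|<\varepsilon .$$
*If $x$ and $z$ are self-adjoint, $k$ can be taken self-adjoint.*

*Proof.* Let $(e_\lambda)$ be an approximate identity of positive contractions in $I$, and put $k_\lambda=e_\lambda(z-\rho(x))e_\lambda$. Then $\|k_\lambda\|<\varepsilon$ and $k_\lambda b\to zb-xb$. $\square$

**2.5. Theorem** (Brown–Pedersen [**4**, Theorem 3.13]). *Let $(I_n)$ be an increasing sequence of ideals with dense union in a $\sigma$-unital $C^*$-algebra $A$, with restriction maps $\rho_n\colon M(A)\to M(I_n)$.*

(i) *If $\operatorname{tsr}(A)=1$, and $p,q$ are projections in $M(A)$ with $\rho_n(p)\sim\rho_n(q)$ for every $n$, then $p\sim q$.*

(ii) *If every $M(I_n)$ has stable rank one, so does $M(A)$.*

(iii) *If every $M(I_n)$ has real rank zero, so does $M(A)$.*

*Proof.* (ii) and (iii). Let $X=M(A)$ in case (ii) and $X=M(A)_{\rm sa}$ in case (iii). Take $a$ in $I_n$, $x$ in $X$ and $\varepsilon>0$. Choose an invertible $z$ in $M(I_n)$, self-adjoint in case (iii), with $\|z-\rho_n(x)\|<\varepsilon$. Lemma 2.4, with $b=z^{-1}a$, gives $y=x+k$ in $X$ with $\|y-x\|<\varepsilon$ and $\|a-yb\|<\varepsilon$. So every element of $\bigcup I_n$, hence every element of $A$, is $X$-attainable. Now apply Lemma 2.3.

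(i) By Lemma 2.3 and symmetry, it suffices to show that each $a$ in $pA$ is $pAq$-attainable. Take $x$ in $pAq$ and $\varepsilon>0$. After small perturbations we may assume that $a\in pI_n$ and $x\in pI_nq$ for some $n$.

Choose $w$ in $M(I_n)$ with $ww^*=\rho_n(p)$ and $w^*w=\rho_n(q)$. The algebra $pI_np$ contains $xw^*$, and it has stable rank one because it is hereditary in $A$. So there is an invertible element $c$ of the unital algebra $pI_np+\mathbb C\rho_n(p)$ with $\|c-xw^*\|<\varepsilon$. Put $z=cw$ and $b=w^*c^{-1}a$. Then
$$\|z-x\|<\varepsilon,\qquad zb=a,\qquad qb=b .$$
Take $k$ from Lemma 2.4 and put $y=p(x+k)q$. Then $y\in pAq$, $\|y-x\|<\varepsilon$, and $\|a-yb\|=\|p(a-(x+k)b)\|<\varepsilon$. $\square$

## 3. SUBQUOTIENTS AND LOW RANK

In this section *low rank* means either stable rank one throughout or real rank zero throughout, and $X$ is $M(A)$ or $M(A)_{\rm sa}$ accordingly. For ideals $J\subset I$ of $A$ there is a natural unital morphism $M(A)\to M(I/J)$. We write $A^\vee$ for the primitive ideal space, and $\operatorname{hull}(J)=(A/J)^\vee$ for the set of primitive ideals containing $J$. Every primitive ideal space is a Baire space [**10**, §4.3].

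**3.1. Theorem.** *Let $A$ be $\sigma$-unital. Suppose that for each ideal $J\ne A$ there is an ideal $I\supsetneq J$ such that $M(A)\to M(I/J)$ factors, by unital morphisms, through a unital $C^*$-algebra of low rank. Then $M(A)$ has low rank.*

*Proof.* The $X$-attainable elements form a closed set, so Zorn's lemma gives an ideal $J$ that is maximal among the ideals contained in this set. By Lemma 2.3 it suffices to show that $J=A$. If not, take $I$ as in the hypothesis, and let $a\in I$, $x\in X$ and $\varepsilon>0$.

By the factorization, the image of $x$ in $M(I/J)$ is within $\varepsilon$ of an invertible element $z$, self-adjoint in the real rank case. Apply Lemma 2.4 to the ideal $I/J$ of $A/J$ and the element $z^{-1}(a+J)$, and lift the result to $I$. This gives $k$ in $I\cap X$, $b$ in $I$ and $c$ in $J$ such that $y=x+k$ satisfies
$$\|y-x\|<\varepsilon,\qquad \|a-c-yb\|<\varepsilon .$$
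These two inequalities define a non-empty open set of elements $y$ of $X$. Since $c$ is attainable, this set contains some $y$ with $\|c-yb'\|<\varepsilon$ for some $b'$ in $A$. Then $\|a-y(b+b')\|<2\varepsilon$. Thus every element of $I$ is attainable, contradicting the maximality of $J$. $\square$

**3.2. Corollary.** *Let $A$ be $\sigma$-unital. Then $M(A)$ has low rank in each of the following cases.*

(i) *$A$ has a composition series $\{I_\alpha\mid 0\le\alpha\le\beta\}$ such that every $M(I_{\alpha+1}/I_\alpha)$ has low rank.*

(ii) *There is a sequence $(I_n)$ of ideals such that $A^\vee=\bigcup_n\operatorname{hull}(I_n)$ and every $M(A/I_n)$ has low rank.*

*Proof.* Let $J\neq A$ be an ideal. We verify the hypothesis of Theorem 3.1.

(i) The least ordinal $\gamma$ with $I_\gamma\not\subset J$ is a successor, say $\alpha+1$. Put $I=I_{\alpha+1}+J$. Then $I/J$ is a quotient of $I_{\alpha+1}/I_\alpha$, and $M(A)\to M(I/J)$ factors through $M(I_{\alpha+1}/I_\alpha)$.

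(ii) Since $\operatorname{hull}(J)$ is a Baire space, some $\operatorname{hull}(I_n)$ contains a non-empty relatively open subset of it. This subset is $(I/J)^\vee$ for an ideal $I\supsetneq J$, and $I\cap I_n\subset J$. So $I/J$ is a quotient of the ideal $(I+I_n)/I_n$ of $A/I_n$, and $M(A)\to M(I/J)$ factors through $M(A/I_n)$. $\square$

**3.3. Remark.** Case (i) for a series $0\subset I\subset A$ is the extension theorem [**4**, 4.8(i),(ii)]. The general case is [**4**, 4.9(i),(ii)], with separability weakened to $\sigma$-unitality. Case (ii) is [**4**, 2.12(i′),(ii′)]. The proofs above need no pullback diagrams and no lifting of multipliers, unitaries or projections.

## 4. APPLICATIONS AND REMARKS

**4.1. Standard Facts.** For a type I algebra $A$, the *topological dimension* $\operatorname{top\,dim}(A)$ is the supremum of the covering dimensions of the locally closed compact Hausdorff subsets of $A^\vee$, as defined in [**4**, 2.2]. We use the following results.

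(a) For $K$ compact Hausdorff, $C(K)\otimes\mathbb M_n$ has stable rank one if and only if $\dim K\le1$ [**12**, 1.7 and 3.3].

(b) Stable rank one and extremal richness pass to quotients and to hereditary $C^*$-subalgebras [**3**, §3], [**12**, §4].

(c) If $B$ is hereditary in $A$, each irreducible representation of $B$ is the restriction to $\overline{\pi(B)H}$ of an irreducible representation $(\pi,H)$ of $A$, and $B^\vee$ is homeomorphic to an open subset of $A^\vee$ [**10**, §4.1]. A non-zero $CCR$ algebra has a non-zero commutative hereditary $C^*$-subalgebra [**10**, §6.1].

(d) The irreducible representations of dimension at most $n$ determine a closed subset of $A^\vee$ [**10**, §4.4]. An $n$-homogeneous $C^*$-algebra is the section algebra of a locally trivial $\mathbb M_n$-bundle over a locally compact Hausdorff space [**6**, Theorem 3.2].

(e) A compact Hausdorff space has dimension at most one if it is a finite union of closed sets of dimension at most one. The same is true if it has a closed subset $F$ with $\dim F\le1$ such that $\dim C\le 1$ for each closed $C$ disjoint from $F$. These are the sum theorem and a theorem of Dowker [**9**, Chapter 3].

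(f) If $A$ is $\sigma$-unital, each map $M(A)\to M(A/I)$ is surjective [**11**, Theorem 10].

**4.2. Proposition.** *If $A$ is $\sigma$-unital, has only finite dimensional irreducible representations, and satisfies $\operatorname{top\,dim}(A)\le1$, then $\operatorname{tsr}(M(A))=1$.*

*Proof.* Let $J\ne A$ be an ideal. Let $F_n$ be the closed subset of $\operatorname{hull}(J)$ given by the representations of dimension at most $n$, with $F_0=\emptyset$. These sets cover a Baire space, so there is a least $n$ for which $F_n$ has non-empty relative interior $F_n^\circ$. The non-empty open set $F_n^\circ\setminus F_{n-1}$ gives an $n$-homogeneous ideal of $A/J$. By (d), $A/J$ therefore has a non-zero ideal of the form $C_0(V)\otimes\mathbb M_n$.

Choose a non-empty open set $U\subset V$ whose closure $K$ in $V$ is compact, and let $I/J=C_0(U)\otimes\mathbb M_n$. The map $M(A)\to M(I/J)$ factors as
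$$M(A)\to M(C_0(V)\otimes\mathbb M_n)\to C(K)\otimes\mathbb M_n\to M(C_0(U)\otimes\mathbb M_n).$$
Since $K$ is locally closed in $A^\vee$, we have $\dim K\le1$. Now (a) and Theorem 3.1 apply. $\square$

**4.3. Theorem** ([**4**, Theorem 5.6]). *For a $CCR$ algebra $A$ the following are equivalent:*

(i) *$\operatorname{tsr}(A)=1$.*

(ii) *$A$ is extremally rich.*

(iii) *$\operatorname{top\,dim}(A)\le1$.*

*Proof.* (iii) $\Rightarrow$ (i). Given $a$ in $A$, put $h=a^*a+aa^*$. For $\delta>0$ let $B_\delta$ be the hereditary $C^*$-subalgebra generated by $(h-\delta)_+$. Then $B_\delta$ is $\sigma$-unital, and $\operatorname{dist}(a,B_\delta)\to0$ as $\delta\to0$.

For irreducible $\pi$ the operator $\pi(h)$ is compact, so $\pi((h-\delta)_+)$ has finite rank. By (c), $B_\delta$ satisfies the hypotheses of Proposition 4.2. Hence $M(B_\delta)$ has stable rank one, and so does its ideal $B_\delta$. Every element $\lambda1+a$ is therefore a limit of invertible elements of $\widetilde A$.

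(i) $\Rightarrow$ (ii). Invertible elements are quasi-invertible.

(ii) $\Rightarrow$ (iii). Let $K$ be a locally closed compact Hausdorff subset of $A^\vee$. Let $W$ be the open set of points of $K$ that have a closed neighbourhood in $K$ of dimension at most one. By (e), every compact subset of $W$ has dimension at most one, so it suffices to show that $F=K\setminus W$ is empty.

If it is not, then $F$ is the primitive ideal space of a non-zero subquotient of $A$. By (c) this subquotient has a hereditary subalgebra $C_0(U)$, with $U$ non-empty and open in $F$. Pick $t$ in $U$ and a closed neighbourhood $N$ of $t$ in $K$ with $N\cap F\subset U$. The quotient $C(N\cap F)$ of $C_0(U)$ is extremally rich by (b). In a commutative algebra quasi-invertible elements are invertible, so $\dim(N\cap F)\le1$ by (a). Closed subsets of $N$ disjoint from $F$ lie in $W$, so (e) gives $\dim N\le1$. Then $t\in W$, a contradiction. $\square$

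**4.4. Theorem** ([**4**, Theorem 5.7]). *For a $\sigma$-unital $CCR$ algebra $A$, we have $\operatorname{tsr}(M(A))=1$ if and only if $\operatorname{top\,dim}(A)\le1$ and $A$ has no infinite dimensional irreducible representation.*

*Proof.* Sufficiency is Proposition 4.2. Conversely, if $\operatorname{tsr}(M(A))=1$, then $\operatorname{tsr}(A)=1$, so $\operatorname{top\,dim}(A)\le1$ by Theorem 4.3. If $A$ acts irreducibly on $H$, its image is the algebra of compact operators, so $B(H)$ is a quotient of $M(A)$ by (f). Then $B(H)$ has stable rank one, which forces $\dim H<\infty$. $\square$

**4.5. Theorem** ([**4**, Theorem 5.9]). *Let $A$ be $\sigma$-unital, and let $I$ be an ideal that is a dual $C^*$-algebra. If $A/I$ has only finite dimensional irreducible representations and $\operatorname{top\,dim}(A/I)\le1$, then $M(A)$ is extremally rich.*

*Proof.* The algebra $N=M(I)$ is a product of algebras $B(H_i)$, hence a von Neumann algebra. The maps $\pi\colon M(A)\to M(A/I)$ and $\rho\colon M(A)\to N$ are jointly faithful, so we may identify $L=\ker\pi$ with $\rho(L)$. As noted in [**4**], $L$ is hereditary in $N$. Indeed, for $l,l'$ in $L$ and $m$ in $N$, the maps $a\mapsto l(m(l'a))$ and $a\mapsto((al)m)l'$ define a multiplier of $A$ that lies in $L$.

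By (f) and Proposition 4.2, it suffices to approximate an element $x$ of $M(A)$ with $\pi(x)$ invertible. Let $0<2\varepsilon\le\|\pi(x)^{-1}\|^{-1}$, and let $e,e'$ be the spectral projections of $\rho(|x|),\rho(|x^*|)$ for $[0,\varepsilon]$. Take a continuous $f\ge0$ that is $1$ on $[0,\varepsilon]$ and $0$ on $[2\varepsilon,\infty)$. Then $f(|x|)$ and $f(|x^*|)$ lie in $L$ and dominate $e$ and $e'$, respectively. Hence $e,e'\in L$.

By the comparison theorem in $N$, there is a partial isometry $w$ in $e'Ne\subset L$ such that $r=e-w^*w$ and $r'=e'-ww^*$ satisfy $r'Nr=0$. It follows that $r'M(A)r=0$. Put $y=x(1-e)+\varepsilon w$, so that $\|y-x\|\le2\varepsilon$. Applying $\pi$ and $\rho$ separately, and using $\rho(x)e=e'\rho(x)$, we get
$$yr=r'y=0,\qquad y^*y\ge\varepsilon^2(1-r),\qquad yy^*\ge\varepsilon^2(1-r').$$
Thus $|y|+r$ is invertible, and $v=y(|y|+r)^{-1}$ is a partial isometry with $1-v^*v=r$ and $1-vv^*=r'$. Since $r'M(A)r=0$, Kadison's criterion [**10**, §1.4] shows that $v$ is an extreme point of the unit ball. So $y$ is quasi-invertible. $\square$

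**4.6. Remarks.** (i) Brown [**1**, Theorem 3.9] computes the stable rank of any algebra with only finite dimensional irreducible representations, using the countable sum theorem and a result of Sheu. This gives another route to Theorem 4.3, but not to the statements about $M(A)$. The reduction to hereditary subalgebras in 4.3 follows the idea of [**4**].

(ii) Lemma 2.2 needs control of the ranges of both $x$ and $x^*$, which unimodular tuples do not provide. The restriction to low rank is essential, since Corollary 3.2(ii) fails for higher ranks [**1**, 3.16(i)].

(iii) We have not reproved the remaining results of [**4**]. These include the parts of the countable sum theorem that concern $A$ itself, the theorems on surjective inverse limits and pullbacks, and the general results on extremal richness of extensions. Nor do we address the converse of Theorem 4.5 for $CCR$ algebras, which is announced without proof in [**4**, 5.10].

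(iv) An extreme partial isometry need not have dense range. Our argument therefore does not settle the question in [**4**, 3.14(i)], whether Theorem 2.5 has an analogue for extremal richness.
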